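\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\codeg}{codeg}
\DeclareMathOperator{\pos}{pos}

\title[Undoing Lawrence twists]{Undoing Lawrence twists: a proof of the weak Cayley conjecture for point configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{degree} of a point configuration is the largest codimension of a simplex on its points that meets the interior of their convex hull. Nill and Padrol showed that a $d$-dimensional configuration of degree $\delta<d/3$ is a \emph{weak Cayley configuration} of length $d+1-3\delta$. They conjectured that $3$ can be replaced by $2$.

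We prove this conjecture. The resulting bound is optimal for all $d$ and $\delta$. The inductive step of the proof is related to the \emph{Lawrence twists} of Kurylenko and Nill. Up to rescaling, a circuit with two sides of equal size is a Lawrence twist of a double point. We show that this twist can be undone inside any configuration containing the circuit, without decreasing $d+1-2\delta$. As applications, we obtain a sharp lower bound for Tverberg depth in terms of halfspace depth, a Helly-type theorem for facets, and a structure theorem for lattice polytopes of small degree.
\end{abstract}

\maketitle

\section{Introduction and main result}

Let $A=(a_1,\ldots,a_n)$ be a $d$-dimensional \emph{point configuration}, that is, a finite family of points affinely spanning $\R^d$, where $d\ge1$. Points may be repeated, and they need not be rational or in convex position. A subfamily of $A$ is \emph{interior} if no facet of $\conv(A)$ contains it. The \emph{codegree} $\codeg(A)$ is the smallest size of an interior subfamily, and the \emph{degree} is
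\[\deg(A):=d+1-\codeg(A).\]
Thus $\codeg(A)>k$ says that any $k$ points of $A$ lie on a common facet. Polytopes with this property are called \emph{$k$-almost neighborly}.

Nill and Padrol \cite{NP} introduced the degree as a combinatorial counterpart of the degree of the $h^*$-polynomial in Ehrhart theory. There, Batyrev and Nill \cite{BN} asked whether a lattice polytope whose dimension $d$ is large compared with its degree $s$ has to be a Cayley polytope. Haase, Nill and Payne \cite{HNP} proved this with a bound quadratic in $s$. Dickenstein and Nill \cite{DN} predicted a Cayley decomposition into $d+1-2s$ factors, and Higashitani \cite{Hig} found counterexamples to this precise form. For recent work on Gorenstein polytopes of large index, see \cite{KnN}.

Such results do not control the degree of a point configuration. For instance, dilating a lattice polytope leaves the degree of its vertex set unchanged, while its Ehrhart degree eventually becomes $d$. The appropriate replacement for Cayley polytopes is the following notion from \cite{NP}.

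\begin{dfn}\label{dfn:weak}
We call $A$ a \emph{weak Cayley configuration of length $m$} if $\conv(A)$ has $m$ distinct facets $F_1,\ldots,F_m$ such that each point of $A$ lies on all but at most one of them.
\end{dfn}

Equivalently, there is a partition $A=A_0\sqcup A_1\sqcup\cdots\sqcup A_m$, with $A_0$ possibly empty, such that each $A\setminus A_i$ for $i\ge1$ is the set of points on a proper face. The vertices of a Cayley polytope $P_1*\cdots*P_m$ give an example with $A_0=\varnothing$.

Nill and Padrol classified the configurations of degree at most one. In general, they proved that a configuration of degree $\delta<d/3$ is a weak Cayley configuration of length $d+1-3\delta$. They also posed the following problem, which is studied further in \cite{Pad}.

\begin{conj}[\cite{NP}]\label{conj}
A $d$-dimensional point configuration of degree $\delta<d/2$ is a weak Cayley configuration of length $d+1-2\delta$.
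\end{conj}

To our knowledge, $d+1-3\delta$ has remained the best general bound. In particular, for $d/3\le\delta<d/2$ it was not known whether two facets suffice to cover all points. Here is our main result.

\begin{thm}\label{thm:main}
Conjecture~\ref{conj} holds. Moreover, for all $d\ge1$ and $0\le\delta\le d/2$ there is a $d$-dimensional polytope whose vertex set has degree $\delta$ and is not a weak Cayley configuration of length $d+2-2\delta$.
\end{thm}

Let us outline the proof by comparison with a related construction. Kurylenko and Nill \cite{KN} define a \emph{Lawrence twist} by appending centrally symmetric pairs of vectors to a Gale transform. They show that this preserves the Hodge vector of a lattice polytope. Their motivating case is a circuit whose relation is extended by pairs $(y,-y)$.

For point configurations, each appended pair raises $d$ by two and $\delta$ by one, so it preserves $d+1-2\delta$. Our inductive step resembles this construction run backwards. A configuration of small degree need not be a Lawrence twist. However, after positive rescaling, every circuit with $p$ points on each side has the relation
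\[(1,\ldots,1,-1,\ldots,-1),\]
which is a Lawrence twist of the double point $(1,-1)$. We show that such a circuit can be collapsed to a single point within the whole configuration. This lowers the dimension by $2(p-1)$ and the codegree by at most $p-1$, just as for a true twist. Circuits with sides of different sizes can simply be projected away, and the theorem follows by induction.

\medskip

Section~\ref{sec:gale} translates the problem by Gale duality and recalls Lawrence twists. Section~\ref{sec:collapse} introduces the collapse and proves the conjecture. Section~\ref{sec:sharp} shows that the bound is optimal. Applications and remaining questions are collected in Section~\ref{sec:applications}.

\section{Gale duality and Lawrence twists}\label{sec:gale}

The material in this section is standard or contained in \cite{NP}. We include the short proofs.

\subsection{Invariants of vector configurations}

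Let $V=(v_1,\ldots,v_n)$ be a finite family of vectors in a real vector space. Zero vectors and repetitions are allowed. The \emph{rank} $r$ of $V$ is the dimension of its span. We set
\[\pos(V):=\max_h\,\#\{i: h(v_i)>0\},\qquad \kappa(V):=n-\pos(V),\]
where $h$ runs over all linear forms.

A nonempty set $I\subseteq[n]$ is \emph{positive} if $\sum_{i\in I}c_iv_i=0$ for some real numbers $c_i>0$. Let $\nu(V)$ be the largest number of pairwise disjoint positive sets. Finally, the \emph{excess} of $V$ is
\begin{equation}\label{eq:excess}
e(V):=2\kappa(V)-(n-r)=n+r-2\pos(V).
\end{equation}
None of these numbers changes when the vectors are multiplied by positive scalars.

\subsection{The dictionary}

Let $A=(a_1,\ldots,a_n)$ be a $d$-dimensional point configuration. A \emph{Gale transform} of $A$ is a family $V=(v_1,\ldots,v_n)$ spanning $\R^{n-d-1}$ with the following property \cite[Lecture~6]{Zie}:
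\begin{equation}\label{eq:gale}
\sum_i c_iv_i=0\iff \text{there is an affine function $\ell$ with $c_i=\ell(a_i)$ for all $i$.}
\end{equation}

\begin{lem}\label{lem:dict}
Let $V$ be a Gale transform of $A$, and let $m\ge1$.
\begin{enumerate}
\item $A$ is a weak Cayley configuration of length $m$ if and only if $\nu(V)\ge m$.
\item $\kappa(V)=\codeg(A)$ and $e(V)=d+1-2\deg(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:gale}, the positive sets are the supports on $A$ of the nonzero affine functions that are nonnegative on $A$. So they are the complements of the index sets of proper faces, including the empty face. Every proper face lies in a facet. Hence the inclusion-minimal positive sets are exactly the complements of the index sets of facets. This proves (1).

It also shows that $(a_i)_{i\in S}$ is interior if and only if $[n]\setminus S$ contains no positive set. By Gordan's theorem, this holds if and only if some linear form is positive on all $v_i$ with $i\notin S$. Therefore $\codeg(A)=n-\pos(V)$. Since $n-r=d+1$, the formula for $e(V)$ follows.
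\end{proof}

\subsection{Lawrence twists}

Following \cite{KN}, but disregarding the lattice, we say that $\tilde V$ is a \emph{Lawrence twist} of $V$ if it is obtained by appending pairs $u_1,-u_1,\ldots,u_k,-u_k$ of nonzero vectors in the span of $V$.

\begin{lem}\label{lem:twist}
In this situation, $\kappa(\tilde V)=\kappa(V)+k$ and $e(\tilde V)=e(V)$.
\end{lem}

\begin{proof}
A linear form is positive on at most one vector of each pair. A form attaining $\pos(V)$ can be perturbed so that it still attains $\pos(V)$ and vanishes on no $u_j$. Hence $\pos(\tilde V)=\pos(V)+k$. The rank is unchanged, and $n$ grows by $2k$.
\end{proof}

Thus the excess plays the role that the Hodge vector plays in \cite{KN}. The condition $e(V)\ge1$, that is $d\ge2\delta$, is the analogue of being \emph{trivially thin}.

\section{Collapsing circuits}\label{sec:collapse}

By Lemma~\ref{lem:dict}, Conjecture~\ref{conj} is a special case of the next statement. For the induction it is important that $V$ is arbitrary and need not be a Gale transform.

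\begin{thm}\label{thm:vector}
Every family $V$ of $n$ vectors of rank $r$ satisfies $\nu(V)\ge e(V)$. Equivalently,
\[2\pos(V)+\nu(V)\ge n+r.\]
\end{thm}

\subsection{The construction}

Assume $r\ge1$, and let $E$ be the span of $V$. Choose a hyperplane $H\subset E$ spanned by members of $V$, where $H=\{0\}$ if $r=1$. Let $\theta$ be a linear form on $E$ with kernel $H$, and put
\[L^+:=\{i:\theta(v_i)>0\},\qquad L^-:=\{i:\theta(v_i)<0\},\qquad L:=L^+\cup L^-.\]
We call $L$ the \emph{layer}. Write $p:=|L^+|$ and $q:=|L^-|$. Replacing $\theta$ by $-\theta$ if necessary, we assume $p\ge q$. Then $p\ge1$. After rescaling the vectors by positive numbers, we may also assume
\[\theta(v_i)=\pm1\quad\text{for } i\in L^\pm.\]
Let $U:=(v_i)_{i\notin L}$. This family spans $H$.

\begin{dfn}\label{dfn:collapse}
The \emph{collapse} $V'$ of $V$ along $H$ is defined as follows.
\begin{itemize}
\item If $p>q$, then $V':=U$.
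\item If $p=q$, then $V'$ consists of $U$ and the one additional vector
\[w:=\sum_{i\in L}v_i.\]
\end{itemize}
\end{dfn}

In the second case $\theta(w)=p-q=0$, so $w\in H$. We allow $w=0$. In both cases $V'$ has rank $r-1$.

\subsection{Comparing the invariants}

The reason for using the sum $w$ is the following observation.

\begin{lem}\label{lem:sort}
Let $x_1,\ldots,x_p,y_1,\ldots,y_p$ be real numbers with positive sum. Then there is $\lambda\in\R$ such that at least $p+1$ of the numbers
\[x_1+\lambda,\ \ldots,\ x_p+\lambda,\quad y_1-\lambda,\ \ldots,\ y_p-\lambda\]
are positive.
\end{lem}

\begin{proof}
Reorder the numbers so that $x_1\ge\cdots\ge x_p$ and $y_1\le\cdots\le y_p$. Since $\sum_j(x_j+y_j)>0$, there is an index $j$ with $x_j+y_j>0$. Choose $\lambda$ with $-x_j<\lambda<y_j$. Then $x_i+\lambda>0$ for $i\le j$, and $y_i-\lambda>0$ for $i\ge j$. These are $j+(p-j+1)=p+1$ numbers.
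\end{proof}

\begin{prop}\label{prop:collapse}
Let $V'$ be the collapse of $V$ along $H$.
\begin{enumerate}
\item If a linear form on $H$ is positive on $k$ members of $V'$, then it has an extension to $E$ that is positive on at least $k+p$ members of $V$.
\item $e(V')\ge e(V)$.
\item $\nu(V')\le\nu(V)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $h$ be any extension of the given form to $E$, and put $h_\lambda:=h+\lambda\theta$. Then $h_\lambda$ agrees with $h$ on $U$, and
\[h_\lambda(v_i)=h(v_i)\pm\lambda\quad\text{for } i\in L^\pm.\]

Suppose first that $p>q$, or that $p=q$ and $h(w)\le0$. Then $h$ is positive on $k$ members of $U$. For large $\lambda$, the form $h_\lambda$ is also positive on the $p$ vectors indexed by $L^+$.

Now suppose that $p=q$ and $h(w)>0$. Then $h$ is positive on $k-1$ members of $U$, and $\sum_{i\in L}h(v_i)=h(w)>0$. Apply Lemma~\ref{lem:sort}, taking the values of $h$ on $L^+$ as the $x_i$ and those on $L^-$ as the $y_i$. We obtain $\lambda$ such that $h_\lambda$ is positive on at least $p+1$ vectors of the layer. In total, $h_\lambda$ is positive on at least $k+p$ members of $V$.

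(2) Let $n'$ be the number of members of $V'$. By (1) we have $\pos(V)\ge\pos(V')+p$. Hence \eqref{eq:excess} gives
\[e(V')-e(V)=(n'-n)-1+2\bigl(\pos(V)-\pos(V')\bigr)\ge n'-n-1+2p.\]
If $p>q$, then $n'=n-p-q$, and the right-hand side equals $p-q-1\ge0$. If $p=q$, then $n'=n-2p+1$, and the right-hand side equals $0$.

(3) Consider pairwise disjoint positive sets for $V'$. Those that do not involve $w$ are positive sets for $V$ and avoid $L$. At most one set involves $w$. In its linear relation, substitute $w=\sum_{i\in L}v_i$. This yields a positive set for $V$ in which $w$ is replaced by $L$, and it is still disjoint from the others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vector}]
We use induction on $r$. If $r=0$, then all vectors vanish. Every singleton is positive and $\pos(V)=0$, so $\nu(V)=n=e(V)$.

If $r\ge1$, let $V'$ be any collapse of $V$. It has rank $r-1$, so Proposition~\ref{prop:collapse} and the induction hypothesis give
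\[\nu(V)\ge\nu(V')\ge e(V')\ge e(V).\qedhere\]
\end{proof}

\begin{ex}
Let $V=\bigl((1,0),(0,1),(-1,-1)\bigr)$, and let $H$ be the first coordinate axis. Then $p=q=1$ and $w=(-1,0)$. So $V'$ is a centrally symmetric pair, although $V$ contains no such pair. A second collapse leaves a single zero vector. Substituting back, we recover the positive set $\{1,2,3\}$. All three families have excess $1$.
\end{ex}

\subsection{Collapses undo Lawrence twists}

Suppose that $V$ is a Gale transform of $A$. Then the numbers $\theta(v_i)$ are the coefficients of a minimal affine dependence of $A$. So a layer is a circuit of $A$, with sides $L^+$ and $L^-$.

If $p=q$, our rescaling turns the circuit relation into a Lawrence twist of $(1,-1)$ by $p-1$ pairs. The collapse lowers $n-r=d+1$ by $2(p-1)$, and Proposition~\ref{prop:collapse}(1) says that
\[\kappa(V')\ge\kappa(V)-(p-1).\]
For removing $p-1$ centrally symmetric pairs, Lemma~\ref{lem:twist} gives the same formula with equality. The difference is that our pairs only have to be symmetric modulo $H$. The vector $w$ records their total failure to be symmetric in $E$.

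\begin{rem}
Comparing a configuration with its restriction to a subspace and with the corresponding quotient is a basic tool in \cite{NP}, where Lawrence polytopes also play a role. The case $p>q$ above is of this kind. Sums over the layers of a flag occur in the theory of dual defective toric varieties, see the non-splitting flags of Curran and Cattani \cite{CC}. The new step is to keep the normalized sum of a balanced layer as a member of the smaller configuration, and to control it by Lemma~\ref{lem:sort}.
\end{rem}

\section{Optimality of the bound}\label{sec:sharp}

As already observed in \cite{NP}, even-dimensional neighborly polytopes prevent any improvement of Conjecture~\ref{conj}. We record the examples in the form needed below.

\begin{prop}\label{prop:sharp}
Let $\delta\ge1$, $d\ge2\delta$ and $N\ge4\delta+1$. Let $A$ be the vertex set of the $(d-2\delta)$-fold pyramid over a $2\delta$-dimensional cyclic polytope with $N$ vertices. Then $\deg(A)=\delta$, and a Gale transform $V$ of $A$ satisfies $\nu(V)=d+1-2\delta$.
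\end{prop}

\begin{proof}
Let $V_0$ be a Gale transform of the cyclic polytope. Each facet has $2\delta$ vertices, so every positive set has at least $N-2\delta>N/2$ elements. Hence $\nu(V_0)=1$.

Any $\delta$ vertices span a proper face, so $\kappa(V_0)\ge\delta+1$. On the other hand, Theorem~\ref{thm:vector} gives $2\kappa(V_0)-(2\delta+1)\le1$. Therefore $\kappa(V_0)=\delta+1$.

Taking a pyramid appends a zero vector to the Gale transform, which raises both $\kappa$ and $\nu$ by one. Thus $\kappa(V)=d+1-\delta$ and $\nu(V)=d+1-2\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first statement follows from Theorem~\ref{thm:vector} and Lemma~\ref{lem:dict}. For the second, use Proposition~\ref{prop:sharp} if $\delta\ge1$. If $\delta=0$, take a $d$-simplex, which has only $d+1$ facets.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Almost neighborly polytopes and a Helly-type theorem}

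It is classical that a $k$-neighborly $d$-polytope with $k>d/2$ is a simplex. Theorem~\ref{thm:main} gives a counterpart for almost neighborly polytopes with the same threshold.

\begin{cor}
Let $P$ be a $d$-dimensional polytope, and let $k>d/2$ be an integer.
\begin{enumerate}
\item If any $k$ or fewer vertices of $P$ lie on a common facet, then there are $2k+1-d$ facets such that each vertex lies on all but at most one of them. In particular, two facets cover all vertices.
\item If any $k$ or fewer facets of $P$ have a common vertex, then there are $2k+1-d$ vertices such that each facet contains all but at most one of them.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), the vertex set has degree at most $d-k$, and $d+1-2(d-k)=2k+1-d\ge2$. Statement (2) is (1) for a polar polytope of $P$.
\end{proof}

\subsection{Halfspace depth and Tverberg depth}

Let $X$ be a family of $n$ points affinely spanning $\R^r$, where $r\ge1$, and let $x\in\R^r$. The \emph{halfspace depth} of $x$ is the least number of points of $X$ in a closed halfspace containing $x$. The \emph{Tverberg depth} of $x$ is the largest number of disjoint subfamilies of $X$ whose convex hulls contain $x$.

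If $x$ has halfspace depth $\kappa$, then its Tverberg depth is at most $\kappa$, and by \cite{NP} it is at least $3\kappa-2(n-r)$. Since $\kappa\le n-r$, the following bound is always at least as strong, and it is strictly stronger unless $\kappa=n-r$.

\begin{cor}
A point of halfspace depth $\kappa$ has Tverberg depth at least $2\kappa-(n-r)$. This bound is attained for all $n,r,\kappa$ with $2\kappa>n-r$ and $1\le n-r-\kappa\le r/2$.
\end{cor}

\begin{proof}
The family $V:=X-x$ has rank $r$. The two depths of $x$ are $\kappa(V)$ and $\nu(V)$, so the bound is Theorem~\ref{thm:vector}.

For equality, apply Proposition~\ref{prop:sharp} with $\delta=n-r-\kappa$, $d=n-r-1$ and $N=r+2\delta+1$. Take the resulting Gale transform as $X$, and let $x=0$. The vectors sum to zero and span $\R^r$, so they also span it affinely.
\end{proof}

\subsection{Lattice polytopes of small degree}

Although the decomposition predicted in \cite{DN} does not always exist \cite{Hig}, its weak form does, with the predicted number of factors.

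\begin{cor}
Let $P\subset\R^d$ be a $d$-dimensional lattice polytope whose $h^*$-polynomial has degree $s<d/2$. Then $P$ has $d+1-2s$ facets such that every lattice point of $P$ lies on all but at most one of them.
\end{cor}

\begin{proof}
Let $A:=P\cap\Z^d$. The sum of an interior subfamily of size $k$ is an interior lattice point of $kP$. By Ehrhart reciprocity, this forces $k\ge d+1-s$. Hence $\deg(A)\le s$, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Feedback arc sets}

Theorem~\ref{thm:vector} is also a packing and covering inequality. For directed graphs it takes the following form, in the spirit of the bound of Poljak and Turz\'ik \cite{PT} on acyclic subgraphs.

\begin{cor}
Let $D$ be a weakly connected digraph with $N$ vertices and $n$ arcs. Let $\tau$ be the least number of arcs meeting all directed cycles, and let $\nu$ be the largest number of arc-disjoint directed cycles. Then
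\[2\tau\le n-N+1+\nu.\]
\end{cor}

\begin{proof}
Assign to an arc from $i$ to $j$ the difference of standard basis vectors $\mathbf e_j-\mathbf e_i\in\R^N$. The resulting family $V$ has rank $N-1$. A set of arcs is acyclic if and only if some linear form is positive on it, so $\kappa(V)=\tau$. The minimal positive sets are the directed cycles, so $\nu(V)=\nu$.
\end{proof}

\subsection{Finding the decomposition}

Computing $\pos(V)$ is NP-hard when the rank is part of the input \cite{JP}. Nevertheless, the decomposition can be found without knowing the degree.

\begin{prop}
Given $V$, one can compute a linear form $h$ and $m$ pairwise disjoint positive sets such that
\[2\,\#\{i:h(v_i)>0\}+m\ge n+r,\]
using polynomially many arithmetic operations and comparisons. In particular, $m\ge e(V)$.
\end{prop}

\begin{proof}
Perform $r$ collapses. This leaves $m$ zero vectors, for which the inequality holds with $h=0$ and the $m$ singletons. Now lift the form and the positive sets through the collapses, as in the proof of Proposition~\ref{prop:collapse}(1) and (3). At each lift, the left-hand side grows by at least $2p$, and the right-hand side grows by $n-n'+1\le2p$. Each step needs only linear algebra and sorting.
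\end{proof}

\subsection{Final questions}

Two natural strengthenings of Theorem~\ref{thm:vector} are not settled here.

\begin{question}\
\begin{enumerate}
\item If $e(V)\ge2$, can $V$ be partitioned into at least $e(V)$ subfamilies $V_i$ with $\kappa(V_i)\ge1$ and $\sum_i\kappa(V_i)=\kappa(V)$?
\item Does Theorem~\ref{thm:vector} hold for all oriented matroids?
\end{enumerate}
\end{question}

The first question is Padrol's conjecture on \emph{codegree decompositions} \cite{Pad}. Our positive sets need not account for all of $\kappa(V)$, so the proof above does not yield it. For the second question one would need a substitute for the sum $w$, since its construction and Lemma~\ref{lem:sort} use the real coordinates of the vectors.

\begin{thebibliography}{HNP09}

\bibitem[BN07]{BN}
V.~Batyrev and B.~Nill, \emph{Multiples of lattice polytopes without interior lattice points}, Mosc. Math. J. \textbf{7} (2007), 195--207.

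\bibitem[CC07]{CC}
R.~Curran and E.~Cattani, \emph{Restriction of $A$-discriminants and dual defect toric varieties}, J. Symbolic Comput. \textbf{42} (2007), 115--135.

\bibitem[DN10]{DN}
A.~Dickenstein and B.~Nill, \emph{A simple combinatorial criterion for projective toric manifolds with dual defect}, Math. Res. Lett. \textbf{17} (2010), 435--448.

\bibitem[HNP09]{HNP}
C.~Haase, B.~Nill and S.~Payne, \emph{Cayley decompositions of lattice polytopes and upper bounds for $h^*$-polynomials}, J. Reine Angew. Math. \textbf{637} (2009), 207--216.

\bibitem[Hig19]{Hig}
A.~Higashitani, \emph{Lattice simplices of maximal dimension with a given degree}, Michigan Math. J. \textbf{68} (2019), 193--210.

\bibitem[JP78]{JP}
D.~S.~Johnson and F.~P.~Preparata, \emph{The densest hemisphere problem}, Theoret. Comput. Sci. \textbf{6} (1978), 93--107.

\bibitem[KnN26]{KnN}
J.~Knupfer and B.~Nill, \emph{Decomposing Gorenstein polytopes of large index}, arXiv:2609.18873 (2026).

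\bibitem[KuN26]{KN}
V.~Kurylenko and B.~Nill, \emph{Preserving Hodge vectors of lattice polytopes}, arXiv:2602.20765 (2026).

\bibitem[NP15]{NP}
B.~Nill and A.~Padrol, \emph{The degree of point configurations: Ehrhart theory, Tverberg points and almost neighborly polytopes}, European J. Combin. \textbf{50} (2015), 159--179.

\bibitem[Pad13]{Pad}
A.~Padrol, \emph{Neighborly and almost neighborly configurations, and their duals}, Ph.D. thesis, Universitat Polit\`ecnica de Catalunya, 2013.

\bibitem[PT86]{PT}
S.~Poljak and D.~Turz\'ik, \emph{A polynomial time heuristic for certain subgraph optimization problems with guaranteed worst case bound}, Discrete Math. \textbf{58} (1986), 99--104.

\bibitem[Zie95]{Zie}
G.~M.~Ziegler, \emph{Lectures on polytopes}, Graduate Texts in Mathematics 152, Springer, 1995.

\end{thebibliography}

\end{document}
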